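\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\pmd}{pmd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}

\title[A linear bound for strong $F$-regularity of LSS rings]{A linear bound for the strong $F$-regularity of Lov\'asz-Saks-Schrijver rings in every characteristic}
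\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ and degeneracy $k$. Tolosa Villarreal proved that the Lov\'asz-Saks-Schrijver ring $R_G(d)$ is strongly $F$-regular for $d\ge \pmd(G)+k$, where $\pmd(G)$ is the positive matching decomposition number. We lower this bound to $\pmd(G)+1$, and then eliminate $\pmd(G)$: in every prime characteristic it suffices that $d\ge 2(\Delta+k)-1$, or that $d\ge(\sqrt\Delta+\sqrt2\,k)^2$. The last bound is asymptotically optimal when $k=o(\sqrt\Delta)$. The linear bound comes from a homological criterion which determines the threshold of each individual graph up to a factor of two. We also show that in characteristic two the threshold of $K_n$ is exactly $2n-3$, about $\sqrt{8n}$ above the threshold for rational singularities in characteristic zero.
\end{abstract}

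\maketitle

\section{Introduction}

An orthogonal representation of a graph attaches a vector to each vertex and requires prescribed pairs of these vectors to be orthogonal. Lov\'asz, Saks and Schrijver \cite{LSS} related the geometry of the set of such representations to the connectivity of the graph. We study the rings defined by the orthogonality conditions, with the conventions of Conca and Welker \cite{CW}.

\begin{defn}
Let $\K$ be a field, $G=([n],E)$ a simple graph and $d\ge1$. Let $Y=(y_{il})$ be a generic $n\times d$ matrix with rows $y_1,\dots,y_n$, and let $S=\K[Y]$. For $e=\{i,j\}\in E$ put
\[f_e=\langle y_i,y_j\rangle=\sum_{l=1}^d y_{il}y_{jl}.\]
The \emph{LSS ideal} of $G$ is $L_G(d)=(f_e: e\in E)$, and the \emph{LSS ring} is $R_G(d)=S/L_G(d)$.
\end{defn}

Write $\Delta=\Delta(G)$ for the maximum degree of $G$ and $k=k(G)$ for its degeneracy. Conca and Welker introduced the positive matching decomposition number $\pmd(G)$ and showed that $L_G(d)$ is a complete intersection for $d\ge\pmd(G)$ and prime for $d>\pmd(G)$. Kapon \cite{Ka}, working with a symplectic form, obtained the expected dimension for $d\ge\Delta+k-1$ and irreducibility for $d\ge\Delta+k$. Our starting point is the theorem of Tolosa Villarreal \cite{TV}: if $d\ge\pmd(G)+k$, then $R_G(d)$ is strongly $F$-regular in prime characteristic, and hence has rational singularities in characteristic zero. For complete graphs, Casabella and Sammartano \cite{CS} have since determined when $R_G(d)$ is a normal domain in characteristic different from two, and Xie \cite{Xi} when it has rational singularities in characteristic zero.

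The number $\pmd(G)$ is hard to control; see \cite{FGY}. It is conjectured in \cite{TV} that $\pmd(G)\le\Delta+k-1$, but the general upper bounds in terms of $\Delta$ that we know from the literature are quadratic. Our main result lowers the bound of \cite{TV} and gives two further bounds in which $\pmd(G)$ does not appear. In the statements below, graphs have at least one edge, and fields of prime characteristic are $F$-finite.

\begin{thm}[Corollary \ref{cor:pmd}, Theorems \ref{thm:linear} and \ref{thm:sparse}]\label{A}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $d\ge 2(\Delta+k)-1$;
\item[(b)] $d\ge(\sqrt\Delta+\sqrt2\,k)^2$;
\item[(c)] $d\ge\pmd(G)+1$.
\end{enumerate}
If $\chara\K=p>0$, then $R_G(d)$ is strongly $F$-regular.
\end{thm}

There is no restriction on $p$ or on the number of vertices. By \cite{Sm}, the same bounds give rational singularities in characteristic zero. Part (c) strictly improves the bound of \cite{TV} for every graph containing a cycle. Part (a) shows that $d\ge4\Delta-1$ is always enough. Since $R_G(\Delta)$ is never a domain, part (b) shows that the threshold is $(1+o(1))\Delta$ whenever $k=o(\sqrt\Delta)$, for instance for planar graphs.

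The proof of (a) uses no term order. It rests on a criterion that compares $F$-singularities with two dimension counts. Let $s=|E|$. Let $\A$ be the $s$-dimensional space of symmetric $n\times n$ matrices whose nonzero entries lie on edges of $G$, and let $\A_r\subseteq \A$ be the locus of rank at most $r$. We call a positive integer $c$ \emph{admissible} for $G$ if, over $\overline\K$,
\begin{enumerate}
\item[(A1)] $\dim\A_r\le rc/2$ for all $r$, and
\item[(A2)] $\Sigma=\{(Y,A)\in V(L_G(c))\times\A : AY=0\}$ has dimension at most $nc-s$.
\end{enumerate}

\begin{thm}[Theorem \ref{thm:criterion}]\label{B}
Let $\chara\K=p>0$.
\begin{enumerate}
\item If $R_G(c)$ is strongly $F$-regular, then $c$ is admissible.
\item If $c$ is admissible, then $R_G(2c)$ is $F$-pure and $R_G(d)$ is strongly $F$-regular for all $d\ge2c+1$.
\end{enumerate}
\end{thm}

Thus, if $\tau$ is the least admissible integer, the threshold of $G$ lies between $\tau$ and $2\tau+1$. Results of this kind cannot be obtained by reduction from characteristic zero. Reduction says nothing about a given prime, and the threshold does depend on the prime.

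\begin{thm}[Theorem \ref{thm:two}]\label{C}
Let $\chara\K=2$ and $n\ge3$. Then $R_{K_n}(d)$ is strongly $F$-regular if and only if $d\ge2n-3$.
\end{thm}

In characteristic zero the threshold for rational singularities of $R_{K_n}(d)$ is $2n-\sqrt{8n}+O(1)$ by \cite[Theorem 1.1]{Xi}, so the gap is unbounded.

The graph $K_{k,\Delta}$ shows that no bound in terms of $\Delta$ and $k$ can be smaller than $\Delta+k$. We expect this to be the truth.

\begin{conjecture}\label{conj}
In every prime characteristic, $R_G(d)$ is strongly $F$-regular for $d\ge\Delta+k$.
\end{conjecture}

We have not been able to prove this. Theorem \ref{A} gives it up to a factor of two for all graphs, and up to a factor $1+o(1)$ when $k=o(\sqrt\Delta)$. By part (c), it would follow from the conjecture $\pmd(G)\le\Delta+k-1$.

Section \ref{sec:prelim} collects notation and background. Section \ref{sec:step} shows that one extra dimension turns an $F$-pure complete intersection LSS ring into a strongly $F$-regular one. Theorem \ref{B} is proved in Section \ref{sec:criterion}, parts (a) and (b) of Theorem \ref{A} in Section \ref{sec:bounds}, and Theorem \ref{C} in Section \ref{sec:two}.

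\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Graph theory}
The degeneracy $k$ is the least integer such that every nonempty subgraph of $G$ has a vertex of degree at most $k$. A \emph{degeneracy order} is a numbering of the vertices in which the set $N^-(v)$ of neighbours of $v$ smaller than $v$ always has at most $k$ elements. Such a numbering exists.

\subsection{Known results on LSS ideals}
We use the following facts. The last one is all that we need to know about $\pmd(G)$.

\begin{theorem}[\cite{CW}]\label{thm:CW}
Let $G$ be a simple graph.
\begin{enumerate}
\item If $L_G(d)$ is prime, then the $f_e$ form a regular sequence.
\item If $L_G(d)$ is prime, then $G$ contains no $K_{a,b}$ with $a,b\ge1$ and $a+b>d$.
\item If $d\ge\pmd(G)$, then for some term order the initial monomials of the $f_e$ are squarefree and pairwise coprime.
\end{enumerate}
\end{theorem}

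\subsection{Algebraic background}
From now on $\chara\K=p>0$, and $q$ denotes a power of $p$. Let $\m$ be the homogeneous maximal ideal of $S$, and put $F=\prod_{e\in E}f_e$.

\begin{defn}
We say that $G$ is \emph{$d$-split} if $F^{p-1}\notin\m^{[p]}$.
\end{defn}

This property depends only on $G$, $d$ and $p$. It passes to subgraphs and to larger $d$. It holds whenever $F$ has a squarefree initial monomial.

\begin{lemma}\label{lem:order}
Let $T$ be a polynomial ring over $\K$ with homogeneous maximal ideal $\mathfrak n$, let $\q$ be a homogeneous prime, and let $g\in T\setminus\mathfrak n^{[p]}$. If $g\in(\q^{N(p-1)}+\q^{[p]})T_\q$, then $N\le\hgt\q$.
\end{lemma}

\begin{proof}
The ideal $\q T_\q$ has $\hgt\q$ generators. If $N>\hgt\q$, the pigeonhole principle gives $g\in\q^{[p]}T_\q$. Since Frobenius is flat on $T$, the ideal $\q^{[p]}$ is $\q$-primary. Hence $g\in\q^{[p]}\subseteq\mathfrak n^{[p]}$, a contradiction.
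\end{proof}

\begin{lemma}\label{lem:split}
The graph $G$ is $d$-split if and only if $R_G(d)$ is an $F$-pure complete intersection. This is the case if $R_G(d)$ is strongly $F$-regular.
\end{lemma}

\begin{proof}
If $G$ is $d$-split, Lemma \ref{lem:order} shows that every minimal prime of $L_G(d)$ has height at least $s$. The equivalence is now Fedder's criterion \cite{Fe}. A strongly $F$-regular standard graded ring is an $F$-pure domain, so the last claim follows from Theorem \ref{thm:CW}(1).
\end{proof}

Suppose that $G$ is $d$-split. Then $F^{q-1}\notin\m^{[q]}$ for all $q$. Put
\[P=\bigcap_q\,(\m^{[q]}:F^{q-1}).\]
This ideal defines the \emph{splitting prime} of $R_G(d)$. It has the following properties.
\begin{enumerate}
\item[(P1)] $P$ is a homogeneous prime containing $L_G(d)$ \cite{AE}.
\item[(P2)] If $g\notin P$ is homogeneous and $R_G(d)_g$ is strongly $F$-regular, then so is $R_G(d)$ \cite{HH,Gl}.
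\item[(P3)] $P$ is stable under every linear automorphism of $S$ that fixes $F$.
\item[(P4)] $F^{p-1}P\subseteq P^{[p]}$.
\end{enumerate}
Property (P3) is clear. For (P4), note that $S$ is finite and free over $S^p$, so that $P^{[p]}=\bigcap_q(\m^{[pq]}:F^{pq-p})$.

Strong $F$-regularity descends from $\overline\K$ to $\K$, and our necessary conditions will all be deduced from the property of being split. We may therefore assume that $\K$ is algebraically closed, and we do so.

\section{From $F$-purity to strong $F$-regularity}\label{sec:step}

As in \cite{TV}, we invert a maximal minor of the rows indexed by the neighbours of a vertex. There, $k$ extra columns are used to keep this minor out of $P$. The orthogonal group lets us manage with one.

\begin{theorem}\label{thm:step}
If $G$ is $d$-split, then $R_G(d+1)$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
We use induction on $n$; a graph without edges gives a polynomial ring. Let $S$, $F$ and $P$ refer to dimension $d+1$. Write $z_i=y_{i,d+1}$, and let $F_0$ be obtained from $F$ by setting all $z_i$ to zero. By hypothesis $F_0^{q-1}\notin\m^{[q]}$ for all $q$.

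\smallskip
\emph{Step 1: $z_1,\dots,z_n$ is a regular sequence on $S/P$.}
Put $J=P+(z_1,\dots,z_{i-1})$ and $u=(Fz_1\cdots z_{i-1})^{p-1}$. By (P4), $uJ\subseteq J^{[p]}$. Let $Q=J:w$ be an associated prime of $J$. Then $uw^pQ\subseteq uJ\subseteq J^{[p]}$, so
\[uQ\subseteq J^{[p]}:w^p=Q^{[p]}\subseteq\m^{[p]}.\]
On the other hand,
\[(Fz_1\cdots z_n)^{p-1}\equiv(F_0z_1\cdots z_n)^{p-1}\not\equiv0 \pmod{\m^{[p]}}.\]
Hence $uz_i\notin\m^{[p]}$, and $z_i\notin Q$.

\smallskip
\emph{Step 2: $g=\langle y_n,y_n\rangle(z_n-y_{n1})$ is not in $P$.}
Setting $z_1=\dots=z_{n-1}=0$ turns $gF^{q-1}$ into $gF_0^{q-1}$, in which the coefficient of $z_n^3$ is $F_0^{q-1}$. So $gF^{q-1}\notin\m^{[q]}$ for $q>3$.

\smallskip
\emph{Step 3: the minor.}
Say the neighbours of $n$ are $1,\dots,t$. Let $r$ be the generic rank of $y_1,\dots,y_t$ on the irreducible variety $Z=V(P)$. Choose a point of $Z$ at which the rank is $r$ and $g\ne0$.

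At this point $y_n$ is not isotropic, so $y_n^\perp$ is nondegenerate. If $p=2$, the isotropic vectors form the hyperplane $(1,\dots,1)^\perp$. This differs from $y_n^\perp$ because $z_n\neq y_{n1}$, so the form on $y_n^\perp$ is not alternating. In every characteristic, therefore, $y_n^\perp$ has an orthonormal basis. By (P3) we may move our point by an orthogonal matrix so that $y_n$ becomes a nonzero multiple of $(0,\dots,0,1)$. The equations $\langle y_i,y_n\rangle=0$ then give $z_1=\dots=z_t=0$ at this point.

On a neighbourhood of the point in $Z$, some $r$ of the rows $y_1,\dots,y_t$ span the others. There the set $\{z_1=\dots=z_t=0\}$ is nonempty and is cut out by $r$ equations. By Step 1 all its components have codimension $t$ in $Z$. Thus $r=t$, and some $t\times t$ minor $D$ of the rows $y_1,\dots,y_t$ is not in $P$.

After inverting $D$, the $t$ equations at the vertex $n$ can be solved for $t$ entries of $y_n$. So $R_G(d+1)_D$ is a localization of a polynomial ring over $R_{G\setminus\{n\}}(d+1)$. It is strongly $F$-regular by induction, and (P2) finishes the proof.
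\end{proof}

Together with Theorem \ref{thm:CW}(3), this gives Theorem \ref{A}(c).

\begin{corollary}\label{cor:pmd}
If $d\ge\pmd(G)+1$, then $R_G(d)$ is strongly $F$-regular.
\end{corollary}

\section{A homological criterion for $F$-purity}\label{sec:criterion}

For $A=(a_e)\in\A$ write $f_A=\sum_e a_ef_e$. The gradient of $f_A$ is $AY$. So the fibre of $\Sigma$ over $Y$ is the space of linear relations among the differentials $df_e$ at $Y$.

\subsection{Admissibility is necessary}

\begin{proposition}\label{prop:necessary}
If $G$ is $c$-split, then $c$ is admissible.
\end{proposition}

\begin{proof}
We begin with (A2). Take an irreducible component of $\Sigma$. The closure of its image in $V(L_G(c))$ is a cone, defined by a homogeneous prime $\q$. Let $s-i$ be the rank of the $df_e$ at $\q$. The component has dimension at most $nc-\hgt\q+i$.

Since $\K$ is perfect, the $f_e$ also span a space of dimension $s-i$ in $\q S_\q/\q^2S_\q$. So $L_G(c)S_\q$ has generators $g_1,\dots,g_s$, of which $i$ lie in $\q^2S_\q$. Then
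\[F^{p-1}\in(g_1,\dots,g_s)^{s(p-1)}\subseteq\big((g_1\cdots g_s)^{p-1}\big)+\q^{[p]}S_\q.\]
Lemma \ref{lem:order} gives $s+i\le\hgt\q$, which proves (A2).

For (A1), let $Z$ be a component of the locus of matrices in $\A$ of rank exactly $r$, and let $\delta=\dim Z$. We must show that $2\delta\le rc$.

Suppose that $p$ is odd. Let $A\in Z$ and $K=\ker A$. Every $B\in\A$ tangent to $Z$ at $A$ vanishes on $K\times K$. So $f_B=\frac12\operatorname{tr}(Y^{\mathsf T}BY)$ vanishes on $K^c=\{Y:AY=0\}$. The fibre of $\Sigma$ over $A$ is therefore cut out in $K^c$ by at most $s-\delta$ quadrics. Hence
\[nc-s\ge\dim\Sigma\ge\delta+(n-r)c-(s-\delta),\]
which says that $2\delta\le rc$.

Suppose that $p=2$, so that the matrices in $\A$ are alternating. Some squarefree monomial $\prod_{l=1}^c\prod_{i\in V_l}y_{il}$ occurs in $F$, with $\sum_l|V_l|=2s$. Its coefficient counts the ordered partitions of $E$ into perfect matchings of $V_1,\dots,V_c$. This is also the coefficient of $\prod_ea_e$ in the product of principal Pfaffians $\Pi=\prod_l\Pf(A_{V_l})\in\K[\A]$. So $\Pi\notin(a_e^2:e\in E)$.

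Let $\q$ be the prime of $Z$. Over $\K[\A]_\q$, we can split off from $A_{V_l}$ an invertible block of size at most $r$ so that the remaining block has entries in $\q$. Thus $\Pf(A_{V_l})$ has order at least $(|V_l|-r)/2$ at $\q$, and $\Pi$ has order at least $s-rc/2$. Lemma \ref{lem:order} gives $s-rc/2\le\hgt\q=s-\delta$.
\end{proof}

\subsection{Two small complexes}
Let $\LL\supseteq\K$ be algebraically closed, and put $T=\LL[x_1,\dots,x_N]$ and $W=T/(x_1^p,\dots,x_N^p)$. Linear changes of variables preserve $W$. We tensor $W$ with exterior algebras on symbols $\xi_i$, and we write $\iota_i$ for the contraction dual to $\xi_i$.

We give each variable \emph{weight} $1$ and each $\xi_i$ weight $p-2$. For a quadric $g$, both operators $g\xi_i$ and $g^{p-1}\iota_i$ then have weight $p$. The cohomology $\ker\partial/\operatorname{im}\partial$ of each differential $\partial$ below is therefore graded by weight.

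\begin{lemma}\label{lem:koszul}
Let $g_1,\dots,g_m\in T$ be quadrics generating an ideal of height $h$. The cohomology of $\sum_ig_i\xi_i$ on $W\otimes\Lambda(\xi_1,\dots,\xi_m)$ lies in weights at least $(p-2)h$.
\end{lemma}

\begin{proof}
After a linear change of the $g_i$, we may assume that $g_1,\dots,g_h$ is a regular sequence. Filter by the degree in $\xi_{h+1},\dots,\xi_m$. The graded pieces are copies of the complex of $g_1,\dots,g_h$, shifted by nonnegative weights. So we may assume that $m=h$.

The cohomology in exterior degree $i$ is then $\operatorname{Tor}^T_{h-i}(T/(g_1,\dots,g_h),W)$. A class whose coefficients in $W$ have degree $e$ has internal degree $e+2(h-i)$. Computing Tor from the Koszul resolution of $W$ shows that this is at least $p(h-i)$. Hence $e+(p-2)i\ge(p-2)h$.
\end{proof}

The next lemma is a form of a result of Langer \cite{La} on a single quadric. We include a short proof valid for all $p$.

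\begin{lemma}\label{lem:quadric}
Let $N=2m$ and $Q=x_1x_2+\dots+x_{2m-1}x_{2m}$. The cohomology of $Q\xi+Q^{p-1}\iota$ on $W\otimes\Lambda(\xi)$ lies in weights at least $(p-1)m$.
\end{lemma}

\begin{proof}
Under multiplication by $x_1x_2$, the ring $\LL[x_1,x_2]/(x_1^p,x_2^p)$ is a sum of Jordan blocks of length at most $p$. The degrees in each block are symmetric about $p-1$. Regard a block of length $\ell$ as the simple $\mathrm{SL}_2$-module of highest weight $\ell-1$, with $x_1x_2$ as raising operator. These modules are tilting, so the tensor product $W$ is a tilting module, with raising operator $Q$.

An indecomposable tilting module for $\mathrm{SL}_2$ is either simple of highest weight at most $p-2$, or projective over the first Frobenius kernel \cite[Chapter II.E]{Ja}. In the second case it is free over $\LL[Q]/(Q^p)$. So $W$ is the sum of a free $\LL[Q]/(Q^p)$-module and of Jordan blocks of lengths $\ell\le p-1$ whose degrees are symmetric about $(p-1)m$.

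The free part has no cohomology. A block of length $\ell$ contributes its top vector, of weight $(p-1)m+\ell-1$. It also contributes its bottom vector times $\xi$, of weight $(p-1)m-\ell+p-1$. Both weights are at least $(p-1)m$.
\end{proof}

\subsection{Admissibility is sufficient after doubling}
The complex in the next proof is the standard one computing $\operatorname{Ext}(\K,W)$ over a truncated polynomial ring; see \cite{AB}. Its fibres are analysed as in the theory of rank varieties \cite{Ca}, and they are put together as in the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{theorem}\label{thm:double}
If $c$ is admissible, then $G$ is $2c$-split.
\end{theorem}

\begin{proof}
Take $d=2c$ and $W=S/\m^{[p]}$. Let $t_e$, for $e\in E$, be new variables of weight $0$, and put
\[C=W\otimes\Lambda(\xi_e:e\in E)\otimes\K[t_e:e\in E],\qquad
\partial=\sum_e\big(f_e\xi_e+t_ef_e^{p-1}\iota_e\big).\]
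Then $\partial$ has weight $p$, and $\partial^2=\sum_et_ef_e^p=0$. Each weight space of $C$ is a finite free $\K[t]$-module. We claim that
\begin{equation}\label{eq:claim}
\text{the cohomology of $C$ lies in weights at least }2(p-1)s.
\end{equation}

This implies the theorem. Indeed, choose $w=\prod_ef_e^{m_e}$ of largest degree among the products that are nonzero in $W$. All $m_e\le p-1$, and every $f_e$ kills $w$, so $w$ is a cocycle. It is not a coboundary, because the image of $\partial$ lies in the ideal generated by the $\xi_e$ and the $t_e$. By \eqref{eq:claim}, $2\sum_em_e\ge2(p-1)s$. Hence $w=F^{p-1}$.

\smallskip
\emph{Step 1: passing to a fibre.}
Let $j$ be the least weight in which the cohomology $H^j(C)$ is nonzero, and let $\pp\subset\K[t]$ be an associated prime of $H^j(C)$. Localize at $\pp$, and let $\theta$ belong to a regular system of parameters. The long exact sequence shows that $C_\pp/\theta C_\pp$ has no cohomology below weight $j-p$. Its cohomology in weight $j-p$ is the kernel of $\theta$ on $H^j(C)_\pp$. Repeating this for all the parameters gives
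\begin{equation}\label{eq:fibre}
H^{\,j-p\hgt\pp}\big(C\otimes\kappa(\pp)\big)\cong\big(0:_{H^j(C)_\pp}\pp\big)\ne0.
\end{equation}

Let $\LL$ be an algebraic closure of $\kappa(\pp)$. Write $a_e^p$ for the image of $t_e$ in $\LL$, and let $A=(a_e)\in\A(\LL)$. Let $r$ be the rank of $A$ and $K$ its kernel. The entries of $A$ have transcendence degree $\delta=s-\hgt\pp$ over $\K$. Let $h$ be the height of the ideal generated by the restrictions of the $f_e$ to $K^{2c}$. We have
\begin{equation}\label{eq:counts}
2\delta\le rc,\qquad h\ge s+\delta-rc.
\end{equation}
The first inequality follows from (A1). For the second, let $h'$ be the corresponding height on $K^c$. Then $h'\le h$, since we are restricting a homogeneous ideal to a linear subspace. The fibre of $\Sigma$ over $A$ has dimension $(n-r)c-h'$, so (A2) gives $\delta+(n-r)c-h'\le nc-s$.

In the next two steps we prove that
\begin{equation}\label{eq:local}
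\text{the cohomology of $C\otimes_{\K[t]}\LL$ lies in weights at least }(p-1)rc+(p-2)h.
\end{equation}
If $A=0$ this is Lemma \ref{lem:koszul}, so assume that $A\neq0$.

\smallskip
\emph{Step 2: a normal form.}
In this step we treat the $f_e$ as indeterminates; the identities obtained can then be specialized. Extend $g_1=f_A$ to a basis $g_1,\dots,g_s$ of their span. Choose generators $\xi_1,\dots,\xi_s$ of the exterior algebra with $\sum_ef_e\xi_e=\sum_ig_i\xi_i$. Then
\[\partial=\sum_ig_i\xi_i+\sum_ib_i\iota_i,\]
where the $b_i$ are forms of degree $p-1$ in $g_1,\dots,g_s$. Squaring gives
\[\sum_ib_ig_i=\sum_ea_e^pf_e^p=g_1^p.\]
So $(b_1-g_1^{p-1},b_2,\dots,b_s)$ is a syzygy of $g_1,\dots,g_s$, and hence a combination of Koszul syzygies:
\[\sum_ib_i\iota_i=g_1^{p-1}\iota_1+\sum_{i<l}u_{il}(g_l\iota_i-g_i\iota_l),\]
where the $u_{il}$ are forms of degree $p-2$ in $g_1,\dots,g_s$.

The operator $U=u_{il}\iota_i\iota_l$ has weight $0$ and satisfies
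\[U^2=0,\qquad U\partial-\partial U=u_{il}(g_l\iota_i-g_i\iota_l),\qquad U\partial U=0.\]
So replacing $\partial$ by $(1-U)\partial(1+U)$ deletes the term indexed by $(i,l)$ and changes nothing else. After deleting all these terms, we may assume that
\[\partial=g_1\xi_1+g_1^{p-1}\iota_1+\sum_{i\ge2}g_i\xi_i.\]

\smallskip
\emph{Step 3: separating the variables.}
Choose a complement of $K$ in $\LL^n$, and decompose each column of $Y$ accordingly. This gives $2rc$ coordinates $y'$ on the complements and coordinates $y''$ on $K^{2c}$, with $W\otimes\LL=W'\otimes W''$.

If $p$ is odd, $g_1$ is a quadric $Q(y')$ with nondegenerate polar form. If $p=2$, the same holds up to the square of a linear form, which vanishes in $W\otimes\LL$. In both cases $Q$ is a sum of $rc$ hyperbolic planes. For $\lambda\in\LL$ consider the differential
\[\partial_\lambda=Q\xi_1+Q^{p-1}\iota_1+\sum_{i\ge2}g_i(\lambda y',y'')\xi_i.\]
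If $\lambda\ne0$, the substitution
\[y'\mapsto\lambda y',\qquad \xi_1\mapsto\lambda^{p-2}\xi_1,\qquad \xi_i\mapsto\lambda^p\xi_i\quad(i\ge2)\]
conjugates $\partial=\partial_1$ into $\lambda^p\partial_\lambda$. By semicontinuity, $\partial$ has no cohomology in any weight in which $\partial_0$ has none.

The complex with differential $\partial_0$ is a tensor product. One factor is the complex of Lemma \ref{lem:quadric} on $W'$, with cohomology in weights at least $(p-1)rc$. The other is the complex of Lemma \ref{lem:koszul} on $W''$ for the quadrics $g_i(0,y'')$, $i\ge2$. If $p$ is odd, these generate an ideal of height $h$, because $g_1(0,y'')=0$. So the second factor has cohomology in weights at least $(p-2)h$. This bound holds trivially if $p=2$. The K\"unneth formula now gives \eqref{eq:local}.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:fibre}, \eqref{eq:local} and \eqref{eq:counts},
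\begin{align*}
j&\ge p(s-\delta)+(p-1)rc+(p-2)(s+\delta-rc)\\
&=2(p-1)s+(rc-2\delta)\ \ge\ 2(p-1)s.
\end{align*}
This is \eqref{eq:claim}.
\end{proof}

We can now deduce Theorem \ref{B}.

\begin{theorem}\label{thm:criterion}
If $R_G(c)$ is strongly $F$-regular, then $c$ is admissible. If $c$ is admissible, then $R_G(2c)$ is $F$-pure and $R_G(d)$ is strongly $F$-regular for all $d\ge2c+1$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:split} and Proposition \ref{prop:necessary}. The second follows from Theorem \ref{thm:double}, Lemma \ref{lem:split} and Theorem \ref{thm:step}.
\end{proof}

\section{Bounds in terms of degree and degeneracy}\label{sec:bounds}

Throughout this section the vertices are numbered in a degeneracy order, and $b(v)=|N^-(v)|\le k$.

\subsection{The linear bound}
We check that $\Delta+k-1$ is admissible. The argument for (A2) adapts Kapon's dimension count \cite{Ka} to first order jets.

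\begin{proposition}\label{prop:alpha}
The integer $c=\Delta+k-1$ is admissible.
\end{proposition}

\begin{proof}
Condition (A1) follows by applying the next statement to the generic points of $\A_r$. Let $A$ be a symmetric matrix of rank $r$, indexed by some of the vertices, over an extension of a field $\mathbb F$. If all entries not on edges of $G$ lie in $\mathbb F$, then the entries of $A$ have transcendence degree at most $rc/2$ over $\mathbb F$.

We use induction on $r$. If no entry is transcendental, there is nothing to prove. Otherwise consider the subgraph formed by the edges with transcendental entries. It has an edge $\{u,v\}$ such that $u$ has degree at most $k$ in it. The field $\mathbb F'$ generated over $\mathbb F$ by rows $u$ and $v$ has transcendence degree at most $k+\Delta-1=c$. We have $a_{uu}a_{vv}-a_{uv}^2\neq0$, because $a_{uv}$ is transcendental. The Schur complement of this $2\times2$ block has rank $r-2$, and it differs from the remaining submatrix of $A$ by a matrix over $\mathbb F'$. The induction hypothesis over $\mathbb F'$ gives the statement.

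We turn to (A2). Let $\OO=\K[\varepsilon]/(\varepsilon^2)$. Let $X_1$ be the variety of tuples $(y_1,\dots,y_n)\in(\OO^c)^n$ with $\langle y_u,y_v\rangle=0$ on all edges. Consider a point of $V(L_G(c))$ where the $df_e$ have rank $s-i$. Over it, the fibre of $X_1$ has dimension $nc-s+i$ and the fibre of $\Sigma$ has dimension $i$. So it suffices to prove that $\dim X_1\le2(nc-s)$.

Take a point of $X_1$ and an edge $\{u,v\}$ with $u<v$. Let $M_{uv}$ be the $\OO$-module spanned by the $y_w$ with $w\in N^-(v)$ and $w<u$. It has at most $k-1$ generators. Put
\[\ell_{uv}=2-\dim_\K\frac{M_{uv}+\OO y_u}{M_{uv}}\in\{0,1,2\},\qquad
\ell(v)=\sum_{u\in N^-(v)}\ell_{uv}.\]
The $y_u$ with $u\in N^-(v)$ span a module of dimension $2b(v)-\ell(v)$.

Fix all the numbers $\ell_{uv}$, and consider the corresponding constructible subset of $X_1$. We claim that on it, once $y_1,\dots,y_{u-1}$ are given, $y_u$ ranges over a set of dimension at most
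\begin{equation}\label{eq:vertex}
2c-2b(u)+\ell(u)-\sum_{v:\,u\in N^-(v)}\ell_{uv}.
\end{equation}
The sum of these numbers over all $u$ is $2(nc-s)$, so the claim suffices.

The sum in \eqref{eq:vertex} has at most $\Delta-b(u)=c-b(u)-k+1$ terms. Let $\mu$ be the largest of them, with $\mu=0$ if there are none.

If $\mu=0$, use that $y_u$ is orthogonal to a submodule of dimension $2b(u)-\ell(u)$. So it lies in a space of dimension $2c-2b(u)+\ell(u)$.

If $\mu=2$, then \eqref{eq:vertex} is at least $2(k-1)$. Here $y_u$ lies in a module $M_{uv}$, which depends only on earlier vectors and has dimension at most $2(k-1)$.

If $\mu=1$, then \eqref{eq:vertex} is at least $(k-1)+(c-b(u)+\ell(u))$. Here $\varepsilon y_u$ lies in the socle of a module $M_{uv}$. The socle of a finite $\OO$-module has dimension equal to its minimal number of generators. So $y_u\bmod\varepsilon$ lies in a space of dimension at most $k-1$. For the same reason, the reductions modulo $\varepsilon$ of the $y_w$, $w\in N^-(u)$, span a space of dimension at least $(2b(u)-\ell(u))-b(u)$. Once $y_u\bmod\varepsilon$ is fixed, orthogonality to these $y_w$ therefore leaves at most $c-b(u)+\ell(u)$ dimensions for $y_u$. This proves the claim.
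\end{proof}

Theorem \ref{thm:criterion} and Proposition \ref{prop:alpha} give Theorem \ref{A}(a).

\begin{theorem}\label{thm:linear}
If $d\ge2(\Delta+k)-1$, then $R_G(d)$ is strongly $F$-regular.
\end{theorem}

\subsection{Graphs of small degeneracy}
When $k$ is small we can remove the factor two by constructing a Gr\"obner degeneration. The use of starting delays is borrowed from packet routing \cite{LMR}. The rounding argument is that of Beck and Fiala \cite{BF}, in the form of \cite{KL}.

\begin{theorem}\label{thm:sparse}
If $d\ge(\sqrt\Delta+\sqrt2\,k)^2$, then $R_G(d)$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
Put $m=\lceil\sqrt{\Delta/2}\,\rceil$ and $d_0=(m+k-1)(\lfloor\Delta/m\rfloor+2k)$. Then
\[d_0\le\Delta+(2k-1)\sqrt{2\Delta}+2k^2\le d-1.\]
By Theorem \ref{thm:step}, it suffices to find weights on the variables, in dimension $d_0$, for which the initial form of $F$ is a squarefree monomial. We call the elements of $[d_0]$ colours, and cut $[d_0]$ into $m+k-1$ consecutive blocks of equal size.

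\smallskip
\emph{Step 1: assigning edges to blocks.}
Let $v_1<\dots<v_{b(u)}$ be the elements of $N^-(u)$. Given a delay $\sigma(u)\in[m]$, place the edge $\{u,v_i\}$ in block $\sigma(u)+i-1$. The \emph{load} of a vertex $v$ in a block is the number of edges $\{u,v\}$ with $u>v$ placed in that block. We claim that the delays can be chosen so that all loads are at most $\Delta/m+k$.

Allow fractional choices $x_{u,j}\ge0$ with $\sum_{j\in[m]}x_{u,j}=1$. Each load is a sum of some of the $x_{u,j}$, and each $x_{u,j}$ occurs in at most $k$ loads. Start from $x_{u,j}=1/m$, where all loads are at most $\Delta/m$. A variable is frozen once it equals $0$ or $1$.

Suppose that $N>0$ variables are not frozen, and that they belong to $N_1$ vertices $u$. The sum of $1-x$ over these variables is $N-N_1>0$. Call a load critical if the sum of $1-x$ over its unfrozen variables exceeds $k$. There are fewer than $N-N_1$ critical loads. So we can move the unfrozen variables along a line that preserves the $N_1$ equations $\sum_jx_{u,j}=1$ and all critical loads, until a new variable freezes. Repeat until all variables are frozen. A load keeps its initial value until the first time it is not critical, and its final value exceeds its value at that time by at most $k$. This proves the claim.

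\smallskip
\emph{Step 2: colouring the edges.}
For $u=1,\dots,n$ in turn, we colour the edges from $u$ to $N^-(u)$, and we call the set of their colours $H(u)$. The edge $\{u,v\}$ receives a colour of its block that is
\begin{itemize}
\item not yet used on an edge $\{u',v\}$ with $u'>v$, and
\item not in $H(w)$ for any $w\in N^-(u)$.
\end{itemize}
The first rule excludes at most $\lfloor\Delta/m\rfloor+k-1$ colours of the block. The second excludes at most $k$, since each $H(w)$ meets each block at most once. So a colour is available.

In the resulting colouring, edges with a common vertex have different colours, and $H(u)\cap H(v)=\emptyset$ for adjacent $u$ and $v$. Moreover, the colours $\gamma_i$ of the edges $\{u,v_i\}$ increase with $i$.

\smallskip
\emph{Step 3: the weights.}
For each $u$ define $\eta_1=0$ and $\eta_{j+1}=\eta_j-(2v_j+1)(\gamma_{j+1}-\gamma_j)$. For a large number $M$ put
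\[\omega(y_{ul})=\begin{cases}M^u+\eta_j&\text{if }l=\gamma_j\in H(u),\\ 2ul&\text{if }l\notin H(u).\end{cases}\]
Consider the edge $e=\{u,v_i\}$. Since $u>v_i$, the heaviest term of $f_e$ has its colour in $H(u)$. As $H(u)$ misses $H(v_i)$, the term of colour $\gamma_j$ has weight $M^u+\eta_j+2v_i\gamma_j$. From $j$ to $j+1$ this changes by
\[(2v_i-2v_j-1)(\gamma_{j+1}-\gamma_j),\]
which is positive for $j<i$ and negative for $j\ge i$. So the initial form of $f_e$ is $y_{u\gamma_i}y_{v_i\gamma_i}$. These monomials are pairwise coprime, so the initial form of $F$ is a squarefree monomial.
\end{proof}

\section{Complete graphs in characteristic two}\label{sec:two}

For complete graphs in characteristic two, the lower bound of Theorem \ref{B} is attained.

\begin{theorem}\label{thm:two}
Let $p=2$ and $n\ge3$. Then $R_{K_n}(d)$ is strongly $F$-regular if and only if $d\ge2n-3$.
\end{theorem}

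\begin{proof}
Here $\A$ is the space of all alternating matrices, so $\dim\A_2=2n-3$. If $R_{K_n}(d)$ is strongly $F$-regular, then $d$ is admissible, and (A1) gives $d\ge2n-3$.

Conversely, let $d\ge2n-3$. Index the columns of $Y$ by $l=3,\dots,d+2$, and give $y_{il}$ the weight $-(l-2i)^2$. The initial form of $f_{\{i,j\}}$ is $y_{i,i+j}\,y_{j,i+j}$; this is the colouring of $K_n$ used in \cite{CW}. Put $\lambda_i=\sum_ly_{il}$, so that $\lambda_i^2=\langle y_i,y_i\rangle$. The initial form of $\lambda_2$ is $y_{2,4}$, which divides none of the monomials above. So $\lambda_2F\notin\m^{[2]}$. In particular $K_n$ is $d$-split and $\lambda_2\notin P$. By (P3) and (P1), $g=\lambda_1\cdots\lambda_n\notin P$.

At a point of $V(L_{K_n}(d))$ where $g\ne0$, the rows of $Y$ are pairwise orthogonal and not isotropic. They are therefore linearly independent, and $AY=0$ forces $A=0$. So the $df_e$ are independent there, and $R_{K_n}(d)_g$ is regular. Now apply (P2).
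\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} I. M. Aberbach and F. Enescu, \emph{The structure of $F$-pure rings}, Math. Z. 250 (2005).

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000).

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981).

\bibitem{Ca} J. F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra 85 (1983).

\bibitem{CS} L. Casabella and A. Sammartano, \emph{The variety of orthogonal frames}, arXiv:2512.25058.

\bibitem{CW} A. Conca and V. Welker, \emph{Lov\'asz-Saks-Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory 13 (2019).

\bibitem{FGY} M. Farrokhi D. G., Sh. Gharakhloo and A. A. Yazdan Pour, \emph{Positive matching decompositions of graphs}, arXiv:2110.12168.

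\bibitem{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983).

\bibitem{Gl} D. Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989).

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Ka} G. Kapon, \emph{Singularity properties of graph varieties}, arXiv:1905.05847.

\bibitem{KL} R. M. Karp, F. T. Leighton, R. L. Rivest, C. D. Thompson, U. V. Vazirani and V. V. Vazirani, \emph{Global wire routing in two-dimensional arrays}, Algorithmica 2 (1987).

\bibitem{La} A. Langer, \emph{$D$-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008).

\bibitem{LMR} F. T. Leighton, B. M. Maggs and S. B. Rao, \emph{Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps}, Combinatorica 14 (1994).

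\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. 114/115 (1989).

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem{Sm} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. 119 (1997).

\bibitem{TV} E. Tolosa Villarreal, \emph{Normality, factoriality and strong $F$-regularity of Lov\'asz-Saks-Schrijver rings}, arXiv:2405.20480.

\bibitem{Xi} Y. Xie, \emph{Sharp FRS and singularity thresholds for off-diagonal Gram maps}, arXiv:2610.02585.

\end{thebibliography}

\end{document}
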